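\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\bL{\mathbb{L}}
\def\bR{\mathbb{R}}
\def\bJ{\mathbb{J}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\MM{\mathfrak{M}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{Diag}}
\def\sgn{\mathrm{sgn}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\up{\lambda^\uparrow}
\def\dn{\lambda^\downarrow}

\title{\bf Riemannian metrics on positive definite matrices\\ with unique shortest curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every smooth symmetric function $\phi(x,y)>0$ induces a Riemannian metric $K^\phi$ on the $n\times n$ positive definite matrices. We find all complete metrics of this kind in which two points are always joined by just one shortest curve. For $n\ge3$ they are exactly the pull-backs, under functional calculus, of the Euclidean metric and of the multiples of the Fisher-Rao metric. No homogeneity or monotonicity of $\phi$ is assumed. For $n=2$ there are many more, and they are described by an explicit integral condition. When $\phi=M^\theta$ is a power of a mean, we also determine two sharp ranges for a conjecture of Hiai and Petz. Shortest curves exist for all means if and only if $0\le\theta\le2$, and they exist and are unique for all operator monotone means if and only if $0\le\theta\le1$.

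\bigskip\noindent
{\it AMS classification:} 15B48; 47A64; 53C22; 53C24

\medskip\noindent
{\it Keywords:} positive definite matrix; kernel metric; Fisher-Rao metric; monotone metric; symmetric homogeneous mean; shortest curve; conjugate point; rigidity
\end{abstract}

\section*{Introduction}

Let $\bH_n$ be the space of $n\times n$ Hermitian matrices, $n\ge2$, with the Hilbert-Schmidt norm $\|\cdot\|$, and let $\bP_n$ be the cone of positive definite matrices. By a {\it kernel} we mean a smooth symmetric function $\phi:(0,\infty)^2\to(0,\infty)$. Hiai and Petz \cite{HP1} attached to it the Riemannian metric
\[
K_D^\phi(H,K):=\sum_{i,j}\phi(\lambda_i,\lambda_j)^{-1}\Tr P_iHP_jK,
\qquad H,K\in\bH_n,
\]
where $\lambda_i$ and $P_i$ are the eigenvalues and spectral projections of $D\in\bP_n$. Their main examples are $\phi=M^\theta$, where $\theta\in\bR$ and $M$ belongs to the class $\MM_0$ of smooth symmetric homogeneous means. Thus $M$ is a kernel which is homogeneous of degree one and non-decreasing in each variable, with $M(x,x)=x$. If $\theta=1$ and $M(x,1)$ is operator monotone, one obtains the monotone metrics of \cite{Pe}. See \cite{TP} for the place of kernel metrics among all invariant metrics.

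The best understood case is the {\it Fisher-Rao metric}, $\phi(x,y)=xy$. It is complete and has non-positive curvature, and the only shortest curve from $A$ to $B$ is
\[
A\,\#_t\,B:=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},\qquad 0\le t\le1
\]
(see \cite[Chapter 6]{Bh}). Its midpoint is the geometric mean. Any other metric with unique shortest curves defines a matrix mean in the same way, so one would like to know all such metrics.

Theorems 2.1 and 3.3 of \cite{HP1} list the metrics with $\phi=M^\theta$ that are carried by a map $D\mapsto G(D)$ to the Euclidean metric or to a multiple of the Fisher-Rao metric, and they deduce that shortest curves are unique in these cases. Theorem 3.1 of that paper says that $K^{M^\theta}$ is complete precisely for $\theta=2$, so that shortest curves exist in this degree. The complete metrics in the two lists are those given by $\phi=N_\alpha^2$, where
\begin{equation}\label{F-0.1}
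N_\alpha(x,y):=\alpha(xy)^{\alpha/2}\frac{x-y}{x^\alpha-y^\alpha},\qquad0\le\alpha\le2,
\end{equation}
and $N_0$ is the logarithmic mean $M_{\mathrm L}(x,y)=(x-y)/(\log x-\log y)$.

Hiai and Petz asked in \cite[Section 3]{HP1} for a proof of uniqueness for all means in degree $2$. In \cite{HP2} they conjectured existence and uniqueness for all $M$ and $\theta$. Recently Nakagawa \cite{Na} showed that existence fails in $\bP_2$ for the arithmetic mean $M_{\mathrm A}$ and $\theta>3$. He also found that for $\phi=M_{\mathrm A}^2$ the diagonal geodesic between two diagonal matrices need not be shortest, contrary to \cite[Theorem 1.1]{HP2}. By symmetry, this example already excludes uniqueness for that metric. These results do not tell for which metrics the conjecture is true.

We answer this question for all complete kernel metrics. For $n\ge3$, uniqueness of shortest curves alone forces such a metric to be a pull-back of the Euclidean metric or of a multiple of the Fisher-Rao metric (Theorem \ref{T-1.1}). Thus, in the complete case, the isometry assumed in \cite[Theorems 2.1 and 3.3]{HP1} becomes a conclusion, and the kernel need not come from a mean. In particular, uniqueness in degree $2$ fails for every mean other than \eqref{F-0.1}.

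The proof is guided by a mechanical picture. Along a geodesic the eigenvalues move like repelling particles with internal degrees of freedom, as in the spin Calogero-Moser system \cite{GH}. Three particles can collide pairwise in two different orders. If all geodesics are shortest, the two orders must have the same action, and this determines the kernel. The link between conservation of asymptotic velocities and factorization into two-body collisions is familiar from the Yang-Baxter equation; for classical particles without spin see Hubacher \cite{Hu}. Our arguments are variational and use no results from scattering theory.

Section 1 contains the main theorem and a normal form of the metric. Section 2 describes geodesics at infinity. In Section 3 we classify the complete metrics with unique shortest curves for $n=2$ (Theorem \ref{T-3.1}), and in Section 4 we finish the proof for $n\ge3$. Section 5 gives the sharp ranges of $\theta$ for powers of means (Theorem \ref{T-5.1}). Standard facts of Riemannian geometry are used as in \cite{KN}.

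\section{Complete metrics with unique shortest curves}

Curves differing only in parametrization are identified. For a kernel $\phi$ put
\[
F(x):=\int_1^x\phi(t,t)^{-1/2}\,dt,\qquad x>0.
\]

\begin{thm}\label{T-1.1}
For every kernel $\phi$ and every $n\ge3$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\bP_n,K^\phi)$ is complete, and any two points are joined by exactly one shortest curve;
\item[\rm(ii)] $(\bP_n,K^\phi)$ is complete and has no conjugate points;
\item[\rm(iii)] $(\bP_n,K^\phi)$ is complete and has non-positive sectional curvature;
\item[\rm(iv)] $F$ maps $(0,\infty)$ onto $\bR$, and for some $\alpha\ge0$,
\begin{equation}\label{F-1.1}
\phi(x,y)=\Biggl(\frac{\alpha(x-y)}{2\sinh\bigl(\alpha(F(x)-F(y))/2\bigr)}\Biggr)^2,
\qquad x\ne y,
\end{equation}
where the case $\alpha=0$ is read as a limit.
\end{itemize}
\end{thm}

If $\phi=M^\theta$, then $F$ is onto only for $\theta=2$. In that case $F=\log$, and \eqref{F-1.1} reads $M=N_\alpha$. For $\alpha\ge0$ the function $N_\alpha$ is a mean exactly when $\alpha\le2$, by \cite[Section 3]{HP1}. Hence we get:

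\begin{cor}\label{C-1.2}
Let $n\ge3$ and $M\in\MM_0$. Shortest curves in $(\bP_n,K^{M^2})$ are unique if and only if $M=N_\alpha$ for some $\alpha\in[0,2]$.
\end{cor}

We work in the coordinate $X=F(D)$. By the divided difference formula for the derivative of a matrix function, the norm of a tangent vector $H$ at $X=\diag(q_1,\dots,q_n)$ is given by
\begin{equation}\label{F-1.2}
|H|_X^2=\sum_{i,j}k(q_i,q_j)^2|H_{ij}|^2,\qquad
k(F(x),F(y)):=\frac{x-y}{(F(x)-F(y))\sqrt{\phi(x,y)}}.
\end{equation}
Here $k$ is smooth, symmetric and positive, and $k(q,q)=1$. Unitary conjugations and complex conjugation are isometries. Hence the real symmetric matrices $\bS_n$ are totally geodesic. So are the block diagonal matrices, on which the metric is a product. The diagonal matrices carry the Euclidean metric. More generally, if $H$ commutes with $X$, its inner product with any tangent vector $K$ at $X$ is $\Tr HK$.

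Write $\up(X)$ and $\dn(X)$ for the vectors of eigenvalues in increasing and decreasing order. Let $X(t)$ be absolutely continuous and $q(t):=\up(X(t))$. By first order perturbation theory \cite{Ka}, for almost every $t$ the $\dot q_i$ are the diagonal entries of $\dot X$ in a suitable eigenbasis $(e_i)$ of $X$. Therefore
\begin{equation}\label{F-1.3}
|\dot X|_X\ge|\dot q|,
\end{equation}
as in \cite[Lemma 3.2]{HP1}. Put $w(p,q):=|p-q|k(p,q)$. When the spectrum is simple,
\begin{equation}\label{F-1.4}
|\dot X|_X^2=|\dot q|^2+2\sum_{i<j}w(q_i,q_j)^2|\<\dot e_i,e_j\>|^2.
\end{equation}
When only $q_i$ is known to be simple, we still have
\begin{equation}\label{F-1.5}
|\dot X|_X^2\ge|\dot q|^2+2\min_{j\ne i}w(q_i,q_j)^2\,|\dot e_i|^2,
\end{equation}
where $|\dot e_i|$ denotes the angular speed of the eigenline.

The curve $tI$ is a geodesic. Together with \eqref{F-1.3}, this shows that the metric is complete if and only if $F$ is onto. Formula \eqref{F-1.1} is equivalent to
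\begin{equation}\label{F-1.6}
k(p,q)=\frac{\sinh(\alpha(p-q)/2)}{\alpha(p-q)/2}.
\end{equation}
For $\alpha=0$ this is the Euclidean metric. For $\alpha>0$ it is $\alpha^{-2}$ times the pull-back of the Fisher-Rao metric under $X\mapsto e^{\alpha X}$. So (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

For every $n\ge2$, both (i) and (ii) are equivalent to the following property:
\begin{itemize}
\item[(L)] The metric is complete, and every geodesic segment is shortest.
\end{itemize}
We recall the standard argument. Under (ii) the exponential maps are coverings, hence diffeomorphisms, and (L) follows. Under (L) there are no cut points, which gives (i) and (ii). Under (i), fix $A$ and assign to $B$ the initial vector of the shortest geodesic $[0,1]\to\bP_n$ from $A$ to $B$. This map is continuous, injective and proper. By invariance of domain it is onto, which is (L).

It remains to derive \eqref{F-1.6} from (L). Since (L) passes to closed totally geodesic submanifolds, only $\bS_2$ and $\bS_3$ are needed. We denote their Riemannian distance by $d$. Under (L) it is smooth off the diagonal. The {\it flag} of a matrix in $\bS_3$ with simple spectrum is the pair $(a,b)$ of eigenlines of its smallest and its largest eigenvalue.

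\begin{lemma}\label{L-1.3}
Assume that $F$ is onto, and let $n\in\{2,3\}$. Then for $A,B\in\bS_n$,
\[
|\up(A)-\up(B)|\le d(A,B)\le|\dn(A)-\up(B)|.
\]
In particular, $d(0,A)=\|A\|$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{F-1.3}. For the second we may assume, by continuity, that $A$ and $B$ have simple spectra and that three coordinates never coincide on the segment from $\dn(A)$ to $\up(B)$. Let the eigenvalues run along this segment while the eigenlines stay fixed. When two eigenvalues meet, we may replace their eigenlines by any orthogonal pair spanning the same plane. The resulting curve is continuous and has the length of the segment. For $n=2$ it can clearly be made to end at $B$.

For $n=3$ the three meetings involve alternately the lower two and the upper two eigenvalues. Let $(a_-,b_-)$ and $(a_+,b_+)$ be the flags of $A$ and $B$. Depending on which pair meets first, we use one of the routes
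\begin{align}
&(a_-,b_-)\to(a_0,b_-)\to(a_0,b_+)\to(a_+,b_+),&&a_0\perp b_-,b_+,\label{F-1.7}\\
&(a_-,b_-)\to(a_-,b_0)\to(a_+,b_0)\to(a_+,b_+),&&b_0\perp a_-,a_+.\label{F-1.8}
\end{align}
In both cases the curve ends at $B$.
\end{proof}

\begin{lemma}\label{L-1.4}
If {\rm(L)} holds, then $k\ge2/\pi$.
\end{lemma}

\begin{proof}
The segment from $\diag(p,q)$ to $\diag(q,p)$ is a geodesic of length $\sqrt2\,|p-q|$. Rotating the eigenlines through $\pi/2$ joins the same points with length $\sqrt2\,w(p,q)\pi/2$.
\end{proof}

\section{Geodesics at infinity}

In this section $n\in\{2,3\}$ and $\bS_n$ satisfies (L). We measure the gap in the upper bound of Lemma \ref{L-1.3} by
\[
\Delta(A,B):=|\dn(A)-\up(B)|-d(A,B)\ge0.
\]
Part (2) of the next lemma is the conservation of asymptotic velocities. Part (3) bounds the Gromov product of the two ends of a geodesic in terms of any finite piece of it.

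\begin{lemma}\label{L-2.1}
Let $\gamma:\bR\to\bS_n$ be a geodesic of unit speed. Put $\rho:=\|\gamma(0)\|$ and $Z(t):=\gamma(t)/\|\gamma(t)\|$ for $|t|>\rho$. Then
\begin{itemize}
\item[\rm(1)] the limits $Z_\pm:=\lim_{t\to\infty}Z(\pm t)$ exist, and $\|Z(\pm t)-Z_\pm\|\le2\pi\sqrt{\rho/t}$ for $t>2\rho$;
\item[\rm(2)] $\dn(Z_-)=-\up(Z_+)$;
\item[\rm(3)] for all $z\in\bR$, $T>0$ and $s<s'$,
\[
2T-d(zI+TZ_-,zI+TZ_+)\le\Delta(\gamma(s),\gamma(s')).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1)\enspace
Let $N(t):=\|\gamma(t)\|=d(0,\gamma(t))$. By (L), $\bigl|N(t)-|t|\bigr|\le\rho$. The two terms of $\dot\gamma=\dot NZ+N\dot Z$ are orthogonal, because $Z$ commutes with $\gamma$ and $\Tr Z\dot Z=0$. So Lemma \ref{L-1.4} gives
\[
(2/\pi)^2N^2\|\dot Z\|^2\le1-\dot N^2\le2(1-\dot N).
\]
Since $1-\dot N\ge0$ and $\int_0^\infty(1-\dot N)\,dt\le2\rho$, we get $\int_{2\rho}^\infty N^2\|\dot Z\|^2dt\le\pi^2\rho$. Also $N(t)\ge t/2$ for $t>2\rho$, so the Schwarz inequality yields
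\[
\int_t^\infty\|\dot Z\|\le\frac2{\sqrt t}\biggl(\int_t^\infty N^2\|\dot Z\|^2\biggr)^{1/2}.
\]
The same holds for the reversed geodesic. This proves (1), and it also shows that
\begin{equation}\label{F-2.1}
\|Z(\pm t)-Z_\pm\|=o(t^{-1/2})\qquad\mbox{as }t\to\infty.
\end{equation}

(2)\enspace
By Lemma \ref{L-1.3}, $2t\le|\dn(\gamma(-t))-\up(\gamma(t))|$. After division by $t$ we see in the limit that the unit vectors $\dn(Z_-)$ and $\up(Z_+)$ are at distance $2$.

(3)\enspace
We may assume $z=0$. Indeed, replacing $\gamma$ by $\gamma-zI$ and $k$ by $k(\cdot+z,\cdot+z)$ changes neither $Z_\pm$ nor the right-hand side. By \eqref{F-1.3}, the quantity
\[
\Delta(\gamma(s),\gamma(s'))=|\dn(\gamma(s))-\up(\gamma(s'))|-(s'-s)
\]
does not increase when $[s,s']$ is enlarged. By (2) and \eqref{F-2.1}, the vectors $\dn(\gamma(-t))$ and $\up(\gamma(t))$ make an angle $\pi-o(t^{-1/2})$. Hence
\[
\Delta(\gamma(-t),\gamma(t))=N(-t)+N(t)-2t+o(1).
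\]
Finally, joining $\gamma(\pm t)$ radially to $TZ(\pm t)$ gives, for large $t$,
\[
2t\le N(-t)+N(t)-2T+d(TZ(-t),TZ(t)).
\]
Now let $t\to\infty$.
\end{proof}

\section{The $2\times2$ case}

Assume that $F$ is onto. On $\bS_2$ we use the cylindrical coordinates
\[
X(z,r,\beta):=\frac1{\sqrt2}\begin{bmatrix}z+r\cos\beta&r\sin\beta\\ r\sin\beta&z-r\cos\beta\end{bmatrix},
\]
allowing $r<0$ when convenient. The eigenvalues differ by $\sqrt2\,|r|$, and a rotation of the eigenlines through $\psi$ changes $\beta$ by $2\psi$. The metric is
\[
dz^2+dr^2+h(z,r)^2d\beta^2,\qquad
h(z,r):=r\,k\Bigl(\frac{z+r}{\sqrt2},\frac{z-r}{\sqrt2}\Bigr).
\]

\begin{thm}\label{T-3.1}
The manifold $(\bP_2,K^\phi)$ is complete and has unique shortest curves if and only if $F$ is onto, $h=h(r)$ does not depend on $z$, $h'>0$, and
\begin{equation}\label{F-3.1}
\Theta(c):=2\int_{h^{-1}(c)}^\infty\frac{c\,dr}{h(r)\sqrt{h(r)^2-c^2}},\qquad0<c<\sup h,
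\end{equation}
is finite and non-increasing. In this case $\sup h=\infty$, and $\Theta$ is continuous with values in $(0,\pi]$.
\end{thm}

Independence of $z$ is automatic for $\phi=M^2$. For a general kernel we obtain it from two lemmas. The function $h(z,r)/r$ is even in $r$ and equals $1$ at $r=0$, so
\[
U(z,r):=h(z,r)^{-2}-r^{-2}
\]
extends smoothly to $\bR^2$. Under (L), $r^2U$ is bounded by Lemma \ref{L-1.4}.

\begin{lemma}\label{L-3.2}
If {\rm(L)} holds, then for each $a\in\bR$ the integral $\int_\bR U(z+ar,r)\,dr$ is independent of $z$.
\end{lemma}

\begin{proof}
For a unit vector $\xi=(\xi_1,\xi_2)$ with $\xi_2>0$ and for $T>0$, put
\[
\kappa_T(z,\xi):=\frac2{\xi_2^2T}-\int_{-T}^TU(z+t\xi_1,t\xi_2)\,dt,
\]
\[
A:=X(z-T\xi_1,-T\xi_2,0),\qquad B_\eps:=X(z+T\xi_1,T\xi_2,\eps).
\]
Let $\gamma_\eps$ be the unit speed geodesic from $A$ to $B_\eps$, and let $c(\eps)=h^2\dot\beta$ be its constant angular momentum. We first show that $\kappa_T=\kappa_T(z,\xi)$ is positive and that
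\begin{equation}\label{F-3.2}
c(\eps)=-\frac\eps{\kappa_T}+O(\eps^2),\qquad
\Delta(A,B_\eps)=2T-d(A,B_\eps)=\frac{\eps^2}{2\kappa_T}+O(|\eps|^3),
\end{equation}
locally uniformly in $\xi$.

The geodesic $\gamma_0(t)=X(z+t\xi_1,t\xi_2,0)$ lies in the totally geodesic plane of diagonal matrices. Jacobi fields normal to this plane satisfy a scalar equation, and rotation provides the solution $h(t):=h(z+t\xi_1,t\xi_2)$. The function
\[
y(t):=h(t)\biggl(\int_{-T}^tU(z+s\xi_1,s\xi_2)\,ds-\frac1{\xi_2^2t}-\frac1{\xi_2^2T}\biggr)
\]
is smooth and satisfies $h\dot y-\dot hy=1$, so it is a second solution. We have $y(-T)=0$, $y(0)=-1/\xi_2$ and $y(T)=-h(T)\kappa_T$. As there are no conjugate points, $\kappa_T>0$. The variation field of $\gamma_\eps$ has boundary values $0$ and $h(T)$, so it is $J=-y/\kappa_T$. Hence $c'(0)=h\dot J-\dot hJ=-1/\kappa_T$. The first variation formula gives $\frac d{d\eps}d(A,B_\eps)=c(\eps)$, and \eqref{F-3.2} follows.

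Now fix $z,z',\xi,T$ and let $\eps\searrow0$. After a translation we may assume $z=0$. Extend $\gamma_\eps$ to $\bR$, with $\gamma_\eps(0)$ the midpoint between $A$ and $B_\eps$. Then $\gamma_\eps(0)\to0$. By Lemma \ref{L-2.1}\,(1), on the rays beyond $A$ and $B_\eps$ the matrix $\gamma_\eps(t)/|t|$ stays uniformly within $o(1)$ of $A/T$ and $B_\eps/T$, respectively. Thus $|r|\ge\xi_2|t|/2$ on these rays. Since $|\dot\beta|=|c|h^{-2}\le\pi^2|c|/(4r^2)$, the total change of $\beta$ on them is at most $C|c|/T$, where $C$ depends only on $\xi$. In view of Lemma \ref{L-2.1}\,(2), the ends of $\gamma_\eps$ are therefore, up to a common rotation,
\[
Z_-=X(-\xi_1',-\xi_2',0),\qquad Z_+=X(\xi_1',\xi_2',\eps'),
\]
with $\xi'\to\xi$ and $|\eps'-\eps|\le C|c(\eps)|/T$.

Apply Lemma \ref{L-2.1}\,(3) at the scalar matrix $X(z',0,0)$, and use \eqref{F-3.2} on both sides. This gives
\[
\frac{\eps'^2}{2\kappa_T(z',\xi')}\le\frac{\eps^2}{2\kappa_T(z,\xi)}+O(\eps^3).
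\]
Since $\liminf(\eps'/\eps)^2\ge1-2C/(T\kappa_T(z,\xi))$, we obtain
\[
\kappa_T(z',\xi)\ge\kappa_T(z,\xi)-2C/T.
\]
Let $T\to\infty$ and then exchange $z$ and $z'$.
\end{proof}

\begin{lemma}\label{L-3.3}
Let $U$ be a smooth function on $\bR^2$ such that $r^2U(z,r)$ is bounded. If $\int_\bR U(z+ar,r)\,dr$ is independent of $z$ for every $a$, then $U$ is independent of $z$.
\end{lemma}

\begin{proof}
Fix $b\in\bR$ and put $m(z,r):=r^2(U(z+b,r)-U(z,r))$. For $\chi\in C_c^\infty(\bR^2)$, integration by parts gives
\[
\Lambda_r(\chi):=\iint m(z+ar,r)\,\partial_z^2\chi(z,a)\,dz\,da
=\iint\frac{m(z+ar,r)}{r^2}\,\partial_a^2\chi(z,a)\,dz\,da.
\]
By Fubini's theorem and the hypothesis, $\int\Lambda_r(\chi)\,dr=0$. This identity extends to all Schwartz functions $\chi$, because
\[
|\Lambda_r(\chi)|\le\|m\|_\infty\min\bigl\{\|\partial_z^2\chi\|_1,\ r^{-2}\|\partial_a^2\chi\|_1\bigr\}.
\]
We can write $\Lambda_r(\chi)=\int m(z,r)\Psi(z,r)\,dz$ with $\Psi(z,r):=\int\partial_z^2\chi(z-ar,a)\,da$. The Fourier transform of $\Psi$ in $z$ is $-\zeta^2\hat\chi(\zeta,\zeta r)$.

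Given $f_1$ with $\hat f_1\in C_c^\infty(\bR\setminus\{0\})$ and $f_2\in C_c^\infty(\bR)$, choose
\[
\hat\chi(\zeta,\eta):=-\zeta^{-2}\hat f_1(\zeta)f_2(\eta/\zeta).
\]
Then $\Psi=f_1(z)f_2(r)$. As $f_2$ is arbitrary, $\int m(z,r)f_1(z)\,dz=0$ for every $r$. So the bounded function $m(\cdot,r)$ has Fourier transform supported at $0$, and hence it is constant. The constant is $0$, since $r^2U(z+jb,r)$ is bounded in $j\in\mathbb{Z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3.1}]
By the two lemmas, in both directions we may assume $h=h(r)$. Then $\bS_2=\bR\times\Sigma$, where $\Sigma$ is the plane with the metric $dr^2+h(r)^2d\beta^2$. Similarly, $\bH_2$ is the product of $\bR$ and a rotationally symmetric $3$-space, in which each geodesic lies in a copy of $\Sigma$ through the origin. A zero of $h'$ gives a closed geodesic, which (L) forbids. So we may also assume $h'>0$.

By Clairaut's relation, a geodesic segment with both ends at radius $s$ is either a diameter or a chord with angular momentum $c\in(0,h(s))$. The chord sweeps the angle
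\[
\Theta_s(c)=2\int_{h^{-1}(c)}^s\frac{c\,dr}{h\sqrt{h^2-c^2}}
=2\int_{\arcsin(c/h(s))}^{\pi/2}\frac{d\tau}{h'(h^{-1}(c/\sin\tau))}.
\]
This function is continuous, with limits $\pi$ at $c=0$ and $0$ at $c=h(s)$.

Assume (L). A shortest curve sweeps at most the angle $\pi$, and two chords with the same angle would give two shortest curves with the same ends. So $\Theta_s\le\pi$ is injective, hence decreasing. Letting $s\to\infty$ shows that $\Theta\le\pi$ is non-increasing. Finiteness of $\Theta$ gives $\int_1^\infty h^{-2}dr<\infty$. Hence $\sup h=\infty$, and $\Theta$ is continuous by dominated convergence.

Conversely, let $\Theta$ be finite and non-increasing. Since $\Theta-\Theta_s$ is strictly increasing, $\Theta_s$ decreases strictly from $\pi$ to $0$. Each chord or diameter is then the only geodesic between its ends, so it is shortest by completeness. Every geodesic segment of the $3$-space lies in such a chord or diameter, and (L) follows.
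\end{proof}

\begin{example}\label{E-3.4}
Let $M$ be the harmonic mean of $M_{\mathrm L}(x,y)$ and $\sqrt{xy}$, and let $\phi=M^2$. Then $h(r)=\frac12\bigl(r+\sqrt2\sinh(r/\sqrt2)\bigr)$. The curvatures $-h''/h$ and $(1-h'^2)/h^2$ are non-positive, so shortest curves in $\bP_2$ are unique. As $M$ is not of the form $N_\alpha$, the assumption $n\ge3$ is needed in Theorem \ref{T-1.1} and Corollary \ref{C-1.2}.
\end{example}

\section{The $3\times3$ case}

In this section $\bS_3$ satisfies (L). Then so does $\bS_2=\bR\times\Sigma$, and $h$ and $\Theta$ have the properties found in Section 3. For $0\le\psi\le\pi/2$ define
\begin{equation}\label{F-4.1}
g(\psi):=\sup_{r,r'\ge0}\bigl\{r+r'-d_\Sigma\bigl((r,0),(r',2\psi)\bigr)\bigr\}\in[0,\infty].
\end{equation}
This is the length that can be saved in a collision of two eigenvalues whose eigenlines turn through $\psi$. The expression in braces is continuous, and it is non-decreasing in $r$ and $r'$. It is non-increasing in $\psi$, since scaling down the angular velocity does not lengthen a curve. So $g$ is lower semicontinuous and non-increasing.

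\begin{lemma}\label{L-4.1}
Let $c>0$ and $\Theta=\Theta(c)$. Then $g(\Theta/2)<\infty$, and there is a constant $C$ such that
\[
g(\psi)\ge g(\Theta/2)-c(2\psi-\Theta)-C(2\psi-\Theta)^2,\qquad0\le\psi\le\pi/2.
\]
\end{lemma}

\begin{proof}
Take a unit speed geodesic of $\Sigma$ with angular momentum $c$, and let $L_s$ be the length of its part in $\{r\le s\}$. Then $2s-L_s$ is non-increasing in $s$. This part is shortest and sweeps the angle $\Theta_s\le\Theta$, so
\[
2s-d_\Sigma((s,0),(s,\Theta))\le2s-L_s.
\]
It follows that $g(\Theta/2)\le2s-L_s$ for all large $s$.

Let $\chi$ be a smooth function rising from $0$ to $1$ on a fixed bounded time interval. Add $\eps\chi(t)$ to the angle $\beta(t)$, where $\eps:=2\psi-\Theta_s$. The squared speed becomes $1+2c\eps\dot\chi+\eps^2h^2\dot\chi^2$. So for large $s$ the new curve has length at most $L_s+c\eps+C\eps^2$, with $C$ independent of $s$ and $\psi$. Thus $g(\psi)\ge g(\Theta/2)-c\eps-C\eps^2$, and we let $s\to\infty$.
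\end{proof}

Put $\psi_0:=\inf\{\psi:g(\psi)<\infty\}$. Let $a_-,a_0,a_+$ be three non-coplanar lines through $0$ in $\bR^3$, and define lines $b_-,b_0,b_+$ by
\[
b_-\perp a_-,a_0,\qquad b_0\perp a_-,a_+,\qquad b_+\perp a_0,a_+.
\]
The routes \eqref{F-1.7} and \eqref{F-1.8} involve the following angles in $(0,\pi/2]$:
\begin{align*}
\psi_1&:=\angle(a_-,a_0),&\psi_2&:=\angle(b_-,b_+),&\psi_3&:=\angle(a_0,a_+),\\
\psi_1'&:=\angle(b_-,b_0),&\psi_2'&:=\angle(a_-,a_+),&\psi_3'&:=\angle(b_0,b_+).
\end{align*}
Up to passing to supplements, $\psi_1,\psi_3,\psi_2'$ are the sides of the spherical triangle $a_-a_0a_+$, and $\psi_1',\psi_2,\psi_3'$ are its angles at $a_-,a_0,a_+$. The key step is the following.

\begin{prop}\label{P-4.2}
If $\psi_0<\psi_j<\pi/2$ for $j=1,2,3$, then
\[
g(\psi_2')+g(\psi_3')\le g(\psi_1)+g(\psi_2).
\]
\end{prop}

For the proof, fix $\mu,\nu>0$ with $\mu^2+\nu^2=1$. Write $P_a$ for the projection onto a line $a$, and put
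\[
Y_-:=\mu P_{b_-}-\nu P_{a_-},\qquad Y_+:=\nu P_{b_+}-\mu P_{a_+},\qquad
\Pi_\pm:=I-P_{a_\pm}-P_{b_\pm},
\]
\[
\Gamma:=\sup_{t>0}\{2t-d(tY_-,tY_+)\},\qquad
(u_1,u_2,u_3):=\frac1{\sqrt2}(\nu,\mu+\nu,\mu).
\]
We bound $\Gamma$ from below by a trial curve along \eqref{F-1.8}, and from above by a geodesic along \eqref{F-1.7}.

\begin{lemma}\label{L-4.3}
$\Gamma\ge u_3g(\psi_1')+u_2g(\psi_2')+u_1g(\psi_3')$.
\end{lemma}

\begin{proof}
Fix $L>0$, then a large $R$, and then a large $T$. As in Lemma \ref{L-1.3}, take the unit speed curve $X$ with eigenvalues $(-\mu t,R,\nu t)$, $|t|\le T$, whose flag follows \eqref{F-1.8}. Its ends are $TY_\pm+R\Pi_\pm$. The meetings occur at $t=-R/\mu$, $0$ and $R/\nu$.

Near each meeting the curve lies in a copy of $\bS_2\oplus\bR=\Sigma\times\bR^2$. Its $\Sigma$-component moves radially into and out of the origin with speed $u$, and the two rays make the angle $2\psi$. Here $(u,\psi)$ is $(u_3,\psi_1')$, $(u_2,\psi_2')$ and $(u_1,\psi_3')$ in turn. The component has radius at most $L$ during a time $2L/u$, and these three time intervals are disjoint when $R$ is large.

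On each of them replace the $\Sigma$-component by a shortest curve of constant speed with the same ends. Its length is $2L-g_L$, where $0\le g_L\le2L$ and $g_L\to g(\psi)$ as $L\to\infty$. The integral $\frac12\int(1+|\dot X|_X^2)\,dt$ is an upper bound for the length of $X$. It was $2T$, and each replacement lowers it by
\[
ug_L\Bigl(1-\frac{g_L}{4L}\Bigr).
\]
This tends to $ug(\psi)$ as $L\to\infty$, also when $g(\psi)=\infty$.

Finally join the ends to $tY_\pm$ by straight segments. Each consists of commuting matrices and has length $\sqrt{(t-T)^2+R^2}=t-T+o(1)$. Let $t\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{L-4.4}
If $\delta>0$ and $\psi_j-\delta>\psi_0$ for $j=1,2,3$, then $\Gamma\le\sum_{j=1}^3u_jg(\psi_j-\delta)$.
\end{lemma}

\begin{proof}
Let $\eps>0$ be small and fixed, let $R\to\infty$, and put
\[
T:=R^{5/4},\qquad v:=(-\mu,0,\nu),\qquad\bar x(t):=(-\mu t,-R,\nu t).
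\]
Below, $C$ and $c_0$ denote positive constants independent of $R$ and $\eps$. Consider the $H^1$ curves $X:[-T,T]\to\bS_3$ with $X(\pm T)=TY_\pm-R\Pi_\pm$ whose eigenvalues $q(t):=\up(X(t))$ satisfy
\begin{equation}\label{F-4.2}
|q(t)-\bar x(t)^\uparrow|\le\eps R,\qquad|t|\le T,
\end{equation}
where $\bar x^\uparrow$ is the increasing rearrangement. The curve with eigenvalues $\bar x(t)$ whose flag follows \eqref{F-1.7} is one of them, and it has unit speed. All these curves stay in a compact set. By the direct method, the energy $\cE:=\frac12\int|\dot X|_X^2dt$ has a minimizer $X$ in this class, and $\cE\le T$. We shall show that it satisfies \eqref{F-4.2} strictly.

\smallskip\noindent{\it Step 1. Decomposition of the energy.}\enspace
Divide $[-T,T]$ at the times $-R/(2\nu)$ and $R/(2\mu)$ into intervals $I_1,I_2,I_3$. Each contains one meeting of two coordinates of $\bar x$. For small $\eps$, \eqref{F-4.2} shows that the largest eigenvalue on $I_1$ and $I_3$, and the smallest on $I_2$, is at distance at least $c_0(R+|t|)$ from the other two. We call it {\it isolated}. The spectrum is simple at the ends of each $I_j$.

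Let $\sqrt2\,r_j(t)\ge0$ be the gap between the other two eigenvalues on $I_j$, and let $m_j=r_j(\tau_j)$ be the minimum of $r_j$. By \eqref{F-4.2}, $m_j\le\eps R$. On the four intervals cut out by $\tau_1,\tau_2,\tau_3$, define $x(t)$ to be, in turn,
\[
(q_3,q_2,q_1),\quad(q_3,q_1,q_2),\quad(q_2,q_1,q_3),\quad(q_1,q_2,q_3).
\]
Then $x(\pm T)=\bar x(\pm T)$. The jump of $x$ at $\tau_j$ has length $2m_j$ and inner product $2u_jm_j$ with $v$. So, with $\dot x$ the derivative away from the jumps, $\int\<v,\dot x\>\,dt=2T-2\sum u_jm_j$. It follows that
\begin{equation}\label{F-4.3}
0\ge\cE-T=\cQ+\cR-2\sum_ju_jm_j,
\end{equation}
where
\[
\cQ:=\frac12\int|\dot x-v|^2dt,\qquad\cR:=\frac12\int\bigl(|\dot X|_X^2-|\dot q|^2\bigr)dt.
\]
Both integrands are non-negative. In particular, $\cR\le C\eps R$. We write $\cQ_j$ and $\cR_j$ for the contributions of $I_j$.

\smallskip\noindent{\it Step 2. Motion of the flag.}\enspace
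By \eqref{F-1.5} and Lemma \ref{L-1.4}, the isolated eigenline $e(t)$ on $I_j$ satisfies $\int_{I_j}(R+|t|)^2|\dot e|^2dt\le C\cR$. The Schwarz inequality gives
\begin{equation}\label{F-4.4}
\int_{I_j}|\dot e|\,dt\le C\sqrt{\cR/R}\le C\sqrt\eps.
\end{equation}
Hence at the left and right ends of $I_2$ the top eigenlines are within $C\sqrt\eps$ of $b_-$ and $b_+$. The bottom eigenlines at these times are orthogonal to them and within $C\sqrt\eps$ of each other. Since $b_-\ne b_+$, both are within $C\sqrt\eps$ of $a_0$.

Suppose that $m_j>0$, so that the spectrum is simple on $I_j$. Let $\omega:=|\<\dot e_i,e_l\>|$, where $e_i,e_l$ are the two non-isolated eigenvectors. The bottom eigenline for $j=1,3$, or the top one for $j=2$, has endpoints at an angle of at least $\psi_j-C\sqrt\eps$. Its speed is at most $\omega+|\dot e|$. If $\eps$ is small enough, \eqref{F-4.4} and \eqref{F-1.4} therefore give
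\begin{equation}\label{F-4.5}
\int_{I_j}\omega\,dt\ge\psi_j-\delta,\qquad2\int_{I_j}h(r_j)^2\omega^2dt\le\cR_j.
\end{equation}

\smallskip\noindent{\it Step 3. Comparison with $\Sigma$.}\enspace
We claim that for $0<\sigma\le1$,
\begin{equation}\label{F-4.6}
2u_jm_j\le\cQ_j+\sigma^2\cR_j+u_jg\bigl(\sigma(\psi_j-\delta)\bigr).
\end{equation}
This is trivial if $m_j=0$. Otherwise consider the curve in $\Sigma$ with radius $r_j(t)$, angular velocity proportional to $\omega$, and total angle $2\sigma(\psi_j-\delta)$. By \eqref{F-4.5} its angular velocity is at most $2\sigma\omega$. Let $\ell$ be its length and $r^\pm$ its end radii. The component of $\dot x-v$ along the normalized difference of the two colliding coordinates is $\sgn(t-\tau_j)\dot r_j-u_j$. Hence
\[
u_j\ell\le\frac12\int_{I_j}(u_j^2+\dot r_j^2)\,dt+\sigma^2\cR_j
\le\cQ_j+u_j(r^-+r^+-2m_j)+\sigma^2\cR_j.
\]
On the other hand, $\ell\ge r^-+r^+-g(\sigma(\psi_j-\delta))$ by \eqref{F-4.1}. This proves \eqref{F-4.6}. Taking $\sigma=1$ and using \eqref{F-4.3}, we obtain
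\begin{equation}\label{F-4.7}
T-S\le\cE\le T,\qquad S:=\sum_ju_jg(\psi_j-\delta)<\infty.
\end{equation}

\smallskip\noindent{\it Step 4. The minimizer is a geodesic.}\enspace
Fix $\sigma<1$ with $\sigma(\psi_j-\delta)>\psi_0$ for all $j$. Then \eqref{F-4.3} and \eqref{F-4.6} give $(1-\sigma^2)\cR\le C$. If $m_j>0$, then \eqref{F-4.5} and Lemma \ref{L-1.4} yield
\[
(\psi_j-\delta)^2\le\frac{\cR_j}2\int_{I_j}h(r_j)^{-2}dt\le\frac{CT}{m_j^2}.
\]
Thus $m_j\le C\sqrt T$ for all $j$, and $\cQ\le C\sqrt T$ by \eqref{F-4.3}. Consequently
\[
|q(t)-\bar x(t)^\uparrow|\le|x(t)-\bar x(t)|\le2\sqrt{T\cQ}+2\sum_jm_j\le CT^{3/4}=CR^{15/16}.
\]
For large $R$ this is less than $\eps R$. So $X$ is a local minimizer of the energy with fixed ends and no further constraint. Hence it is a geodesic.

\smallskip\noindent{\it Step 5. Conclusion.}\enspace
By (L), the distance between the ends of $X$ is its length $2\sqrt{T\cE}$. From \eqref{F-4.7} we get
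\[
\Delta(X(-T),X(T))=2T-2\sqrt{T\cE}\le S+o(1).
\]
Extend $X$ to a complete geodesic, and let $Z_\pm$ be its ends. We have $\|X(0)\|\le2R=o(T)$ and $X(\pm T)/T\to Y_\pm$. So $Z_\pm\to Y_\pm$ as $R\to\infty$, by Lemma \ref{L-2.1}\,(1). Lemma \ref{L-2.1}\,(3) now gives $2t-d(tY_-,tY_+)\le S$ for every $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-4.2}]
The angles $\psi_1,\psi_3$ and $\psi_2$ correspond to two sides of the triangle and the angle between them. So we may deform the triangle continuously to one in which they become $\psi_j+\delta$. Apply Lemmas \ref{L-4.3} and \ref{L-4.4} to the deformed triangle and let $\delta\searrow0$. Lower semicontinuity of $g$ gives
\[
\mu g(\psi_1')+(\mu+\nu)g(\psi_2')+\nu g(\psi_3')
\le\nu g(\psi_1)+(\mu+\nu)g(\psi_2)+\mu g(\psi_3).
\]
The right-hand side is finite. Now let $\mu\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1.1}]
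By Section 1 it suffices to prove \eqref{F-1.6}. We first show that for some $a\ge0$,
\begin{equation}\label{F-4.8}
\cot(\Theta(c)/2)=ac,\qquad c>0.
\end{equation}
If $\psi_0=\pi/2$, then $\Theta\equiv\pi$ by Lemma \ref{L-4.1}, and \eqref{F-4.8} holds with $a=0$.

The case $0<\psi_0<\pi/2$ cannot occur. Indeed, take a triangle in which two sides and the included angle all equal $\psi$, slightly larger than $\psi_0$. Its third side satisfies $\sin(\psi_2'/2)=\sin\psi\sin(\psi/2)$. So $\psi_2'<\psi_0$ and $g(\psi_2')=\infty$, contradicting Proposition \ref{P-4.2}.

Let $\psi_0=0$. Take any $\psi_1,\psi_2,\psi_2',\psi_3'\in(0,\pi/2)$ with $\psi_1\ne\psi_2'$ and
\[
\sin\psi_1\sin\psi_2=\sin\psi_2'\sin\psi_3'=:\sin\eta,\qquad0<\eta<\pi/2.
\]
Place $a_-$ at angular distance $\eta$ from a great circle. Place $a_0$ and $a_+$ on this circle, on the same side of the point nearest to $a_-$, at distances $\psi_1$ and $\psi_2'$ from $a_-$. By the law of sines this triangle realizes the four given angles, and $0<\psi_3<\pi/2$. Apply Proposition \ref{P-4.2} to it, and again with $a_0$ and $a_+$ exchanged. We find that
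\[
g(\psi_1)+g(\psi_2)=g(\psi_2')+g(\psi_3').
\]
So the monotone function $s\mapsto g(\arcsin e^{-s})$ satisfies Jensen's functional equation on $(0,\infty)$, and hence it is affine. That is, $g(\psi)=C_0-C_1\log\sin\psi$ on $(0,\pi/2)$, with $C_1\ge0$.

By Lemma \ref{L-4.1}, $g'(\Theta(c)/2)=-2c$ whenever $\Theta(c)<\pi$. Thus each $c>0$ satisfies either $\Theta(c)=\pi$ or $C_1\cot(\Theta(c)/2)=2c$. These conditions define disjoint closed subsets of $(0,\infty)$, so one of them holds for all $c$. This proves \eqref{F-4.8}.

Finally, $\Theta$ determines $h$ by Abel inversion, as in the classical Herglotz-Wiechert method. Let $m$ be the image of the measure $h(r)^{-2}dr$ on $(0,\infty)$ under $r\mapsto h(r)^{-2}$. Then \eqref{F-3.1} reads $\Theta(y^{-1/2})=2\int_0^y(y-t)^{-1/2}dm(t)$. Therefore
\[
2\pi\,m((0,s))=\int_0^s\frac{\Theta(y^{-1/2})}{\sqrt{s-y}}\,dy,\qquad
h^{-1}(c)=\int_{c^{-2}}^\infty\frac{dm(t)}t.
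\]
The plane of constant curvature $-a^2$ satisfies \eqref{F-4.8}; for $a>0$ this is the formula for the angle of parallelism. Hence $h(r)=\sinh(ar)/a$, read as $r$ if $a=0$. This is \eqref{F-1.6} with $\alpha=\sqrt2\,a$.
\end{proof}

\section{Powers of means}

We now turn to $\phi=M^\theta$ with arbitrary $\theta$. The first part of the next theorem extends the existence statement of \cite[Theorem 3.1]{HP1} to the largest possible set of degrees. The second part covers all monotone metrics, so it also shows that completeness is essential for the rigidity in Theorem \ref{T-1.1}. We do not give a criterion for an arbitrary individual mean when $\theta\ne2$.

\begin{thm}\label{T-5.1}
Let $n\ge2$ and $\theta\in\bR$.
\begin{itemize}
\item[\rm(1)] Any two points of $(\bP_n,K^{M^\theta})$ are joined by a shortest curve, for every $M\in\MM_0$, if and only if $0\le\theta\le2$. For all other $\theta$, existence fails for $M=M_{\mathrm L}$.
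\item[\rm(2)] Any two points are joined by exactly one shortest curve, for every $M\in\MM_0$ with $M(x,1)$ operator monotone, if and only if $0\le\theta\le1$. For $1<\theta\le2$, uniqueness fails for $M=M_{\mathrm A}$.
\end{itemize}
\end{thm}

\begin{proof}
(1)\enspace
Let $0\le\theta\le2$ and $A,B\ge aI$ with $a>0$. Choose a smooth function $f$ on $(0,\infty)$ with $0\le f'\le1$, $f(x)\ge\max\{x,a/2\}$, and $f(x)=x$ for $x\ge a$. Its divided differences lie in $[0,1]$, and $\phi(f(x),f(y))\ge\phi(x,y)$ because $\theta\ge0$. So $D\mapsto f(D)$ fixes $A$ and $B$ and does not increase lengths. We may thus take a minimizing sequence of curves in $\{D\ge(a/2)I\}$. Since $\theta\le2$, we have $F(x)\to\infty$ as $x\to\infty$, and \eqref{F-1.3} bounds their eigenvalues from above. The curves lie in a compact set, and the Arzel\`a-Ascoli theorem gives a shortest curve.

For non-existence we adapt the argument that Nakagawa \cite[Theorem 4.1]{Na} used for $M_{\mathrm A}$ and $\theta>3$. For $\theta\ne2$ put $p:=1-\theta/2$ and use the coordinate $X=D^p/|p|$. It agrees with $F(D)$ up to sign and translation, so \eqref{F-1.3}--\eqref{F-1.5} hold with
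\begin{equation}\label{F-5.1}
w\bigl(x^p/|p|,\,y^p/|p|\bigr)=|x-y|\,M(x,y)^{-\theta/2}.
\end{equation}
In this coordinate consider
\begin{equation}\label{F-5.2}
A=\diag(\eps,1)\oplus I_{n-2},\qquad B=\diag(1,\eps)\oplus I_{n-2}.
\end{equation}

Let $M=M_{\mathrm L}$. As $q\searrow0$, uniformly for $q'\in[1/2,2]$, the quantity $w(q,q')$ is of order $q|\log q|^{\theta/2}$ if $\theta>2$, and of order $|\log q|^{\theta/2}$ if $\theta<0$. In both cases $w\to0$ and $w/q\to\infty$. We can lower the eigenvalue $\eps$ almost to $0$, rotate, and raise it again. So the distance from $A$ to $B$ is at most $2\eps$.

Suppose that some curve from $A$ to $B$ has length at most $2\eps$. Along it the smallest eigenvalue $q$ is at most $3\eps$, and the others are within $2\eps$ of $1$. For small $\eps$, its squared speed is at least $\dot q^2+4q^2|\dot e|^2$ by \eqref{F-1.5}, where $e$ is the eigenline of $q$. Moreover $\int|\dot e|\,dt\ge\pi/2$. The curve is therefore at least as long as a Euclidean plane curve which joins antipodal points of the circle of radius $\eps$ and avoids the origin. Such a curve is longer than $2\eps$, a contradiction. So no shortest curve exists.

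\smallskip
(2)\enspace
Let $0\le\theta\le1$ and let $M(x,1)$ be operator monotone. Existence follows from (1). For uniqueness we use joint convexity of the metric, which is well known for $\theta=1$ (see \cite{LR}). Let $\bL_D$ and $\bR_D$ be left and right multiplication by $D$, and put $\bJ_D:=M(\bL_D,\bR_D)^\theta$. Then $K_D^\phi(H,H)=\<H,\bJ_D^{-1}H\>$ in the Hilbert-Schmidt inner product. Operator means are jointly concave \cite{KA}, and $t^\theta$ is operator monotone and operator concave. Hence $D\mapsto\bJ_D$ is concave.

Let $\gamma_0,\gamma_1:[0,1]\to\bP_n$ be shortest curves of constant speed $\ell$ with the same ends. Put $\gamma:=(\gamma_0+\gamma_1)/2$ and $W(t):=\bJ_{\gamma(t)}^{-1}\dot\gamma(t)$. Then
\begin{align*}
K_\gamma^\phi(\dot\gamma,\dot\gamma)=2\<W,\dot\gamma\>-\<W,\bJ_\gamma W\>
&\le\frac12\sum_{i=0}^1\bigl(2\<W,\dot\gamma_i\>-\<W,\bJ_{\gamma_i}W\>\bigr)\\
&=\ell^2-\frac12\sum_{i=0}^1\bigl\|\bJ_{\gamma_i}^{-1/2}(\dot\gamma_i-\bJ_{\gamma_i}W)\bigr\|^2.
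\end{align*}
The integral of the left-hand side is at least $\ell^2$. Thus $\gamma_0$ and $\gamma_1$ solve the same equation $\dot D=\bJ_DW(t)$ with the same initial value, and so they coincide.

Since $M_{\mathrm L}(x,1)$ is operator monotone, (1) excludes all $\theta\notin[0,2]$. It remains to treat $M=M_{\mathrm A}$ and $1<\theta\le2$. For $\theta=2$ the metric is complete and $w\le2$, so (L) fails by Lemma \ref{L-1.4}; compare \cite[Example 3.2]{Na}.

Let $1<\theta<2$, so that $0<p<1/2$, and take $A,B$ as in \eqref{F-5.2}. A unique shortest curve between them would be fixed under conjugation by diagonal unitaries. It would then be diagonal, with length at least $\sqrt2(1-\eps)$. On the other hand, \eqref{F-5.1} gives
\[
\lim_{\eps\searrow0}\sqrt2\,w(\eps,s)=bs,\qquad b:=p\,2^{3/2-p}<1,
\]
locally uniformly in $s>0$. Let $(s(t),b\psi(t))$ be polar coordinates along a chord of the Euclidean unit circle, with $\psi$ running from $0$ to $\pi/2$. Rotating $\diag(\eps,s(t))$ through $\psi(t)$ and adding the block $I_{n-2}$ gives a curve from $A$ to $B$. By \eqref{F-1.4}, applied to the first block, its length tends to $2\sin(b\pi/4)<\sqrt2$ as $\eps\searrow0$. So uniqueness fails for small $\eps$.
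\end{proof}

\end{document}
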